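\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\ee{{\rm e}}
\def\ii{{\rm i}}
\def\dd{{\rm d}}
\def\bigO{{\mathcal O}}
\def\Lap{{\mathcal L}}
\def\qh{{\hat q}}

\title{Best Possible Error Bounds for Linear $q$-Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give explicit error bounds for the three $q$-Borel--Laplace resummations of the
divergent solution of a second-order linear $q$-difference equation. They hold throughout
the sectors of validity, and every divergent solution attains them as the number of terms
grows. We estimate the best constants and compare them with the smallest error that any
analytic function can have. The Gaussian resummation is optimal as $q\to1$, but on wide
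sectors it misses the optimum by exactly the factor $q^{1/24}$. For equations of any order,
with any slopes, we show that the error is at most a constant times the largest of a fixed
number of first neglected terms.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

One would like the error of a truncated asymptotic series to be at most a constant times
the first neglected term, with the smallest constant and on the largest sector. For
second-order linear $q$-difference equations, Meikle and Olde Daalhuis
\cite[Theorem 7.1]{MOD2} obtained explicit error bounds in the sector $|\arg z|<\pi$.
We replace these by best possible bounds on the full sectors of validity, and then treat
equations of arbitrary order.

\subsection{Notation}
Throughout, $0<q<1$, $h=-\ln q$, $\qh=\ee^{-2\pi^2/h}$ and $x_+=\max(x,0)$. We use the
$q$-Pochhammer symbols of \cite{GR}, and
\[
\theta_q(t)=(q,-t,-q/t;q)_\infty=\sum_{n\in\mathbb Z}q^{\binom n2}t^n,\qquad
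s_n=q^{-\binom n2}(-q)^n=(-1)^nq^{-\frac12n(n-3)}.
\]
The variable $z$ lives on the Riemann surface of the logarithm. With the weights
\[
\kappa_E(t)=\frac1{\sqrt{2\pi h}}\exp\left(-\frac{\ln^2(t/\sqrt q)}{2h}\right),\qquad
\kappa_\theta(t)=\frac1{h\,\theta_q(t)},
\]
the Gaussian, theta and discrete $q$-Laplace transforms are
\begin{equation}\label{Laplace}
(\Lap_eB)(z)=\int_0^\infty B(t)\kappa_e\Big(\frac tz\Big)\frac{\dd t}t\quad(e=E,\theta),
\qquad
(\Lap_\lambda B)(z)=\sum_{n\in\mathbb Z}\frac{B(q^n\lambda)}{\theta_q(q^n\lambda/z)}.
\end{equation}
In connection with equation \eqref{eq} below, $\lambda$ is any non-zero complex number
outside $-q^{\mathbb Z}$.

\subsection{The equation and its formal solution}
As in \cite{MOD2}, we consider
\begin{equation}\label{eq}
\mathcal Dy:=zy(zq^{-2})+a(z)y(zq^{-1})-b(z)y(z)=0,
\end{equation}
with $a,b$ analytic for $|z|<R\le\infty$ and $a(0)=b(0)=1$. It has a unique formal solution
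\[
\hat y(z)=\sum_{n=0}^\infty c_ns_nz^n,\qquad c_0=1 .
\]
The $c_n$ tend to the Stokes multiplier $K$, and $\hat y$ diverges exactly when $K\ne0$.
The $q$-Borel transform of $\hat y$ is $B(t)=\sum c_n(-qt)^n$. The resummations
$y_e=\Lap_eB$, continued analytically, have the sectors of validity
\begin{equation}\label{sectors}
\arg z\in\mathbb R\quad(e=E),\qquad |\arg z|<2\pi\quad(e=\theta),\qquad
|\arg(z/\lambda)|<\pi\quad(e=\lambda).
\end{equation}
Let $R_{N,e}(z)=y_e(z)-\sum_{n<N}c_ns_nz^n$. The bound in \cite{MOD2} is
\begin{equation}\label{old}
|R_{N,e}(z)|\le CM_0|z|^N\left(|s_N|(-D_0q^{-2};q)_\infty+
\frac{(D_0/q)^N}{1-D_0|z|/q}\right),
\end{equation}
for $\lambda>0$, $|\arg z|<\pi$ and $|z|<q/D_0$. Here $M_0$ and $D_0$ come from a majorant
series. For $|\arg z|\le\frac12\pi$ the constant is $C=1$. Otherwise it is
$\exp\big((|\arg z|-\frac12\pi)^2/2h\big)$ for $e=E$, a larger number for $e=\theta$, and
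$|\csc(\arg z)|$ for $e=\lambda$.

\subsection{Main results}
Let $v_e$ be the resummation of the $q$-Euler series $\hat v(z)=\sum s_nz^n$, and put
\begin{equation}\label{sigma}
\sigma_e(\phi)=\sup_{r>0}\big|v_e(r\ee^{\ii\phi})\big|.
\end{equation}
This function does not depend on $a$ and $b$.

\emph{(i) Error bounds that are attained.} Theorem~\ref{T:bound} gives explicit bounds for
all $N$, for complex $\lambda$, on the whole of the sectors \eqref{sectors}, and for
$|z|<R/q^2$. For every equation with $K\neq0$ and every $r<R/q^2$, we have
\begin{equation}\label{sharpintro}
\sup_{|z|\le r,\ \arg z=\phi}\left|\frac{R_{N,e}(z)}{c_Ns_Nz^N}\right|
=\sigma_e(\phi)\big(1+\bigO(q^N)\big),\qquad N\to\infty,
\end{equation}
uniformly in $\phi$. Thus $\sigma_e$ is the best constant for each individual equation.

\emph{(ii) The size of the best constants.} Let
\begin{equation}\label{J}
J(\phi)=\int_0^\infty\frac{\sinh\phi t}{\sinh\pi t}\,\ee^{-ht^2/2}\,\dd t .
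\end{equation}
Theorem~\ref{T:const} shows that $J(\phi)<\sigma_E(\phi)\le J(\phi)+1$ for all $q$ and all
$\phi\ge0$. At $\phi=\pi$ this gives $\sigma_E\le1+\sqrt{\pi/2h}$, where \eqref{old} has
$C\to\ee^{\pi^2/8h}$. For $q=0.9$ we obtain $3.89<\sigma_E(\pi)<4.87$, against
$C\approx1.2\times10^5$. The theorem also bounds $\sigma_\theta$ and $\sigma_\lambda$, and
gives their exact rates of blow-up at the edges of their sectors.

\emph{(iii) The smallest possible error.} Let $\sigma_*(\phi)$ be the least constant that
any function analytic in $|\arg z|<\phi$ can have in place of $\sigma_e$. By
Theorem~\ref{T:opt} it does not depend on the equation, a solution of \eqref{eq} attains
it, and
\[
\lim_{q\to1}\frac{\sigma_*(\phi)}{\sigma_E(\phi)}=1,\qquad
\lim_{\phi\to\infty}\frac{\sigma_*(\phi)}{\sigma_E(\phi)}=q^{1/24}.
\]

\emph{(iv) Arbitrary order and slopes.} Let $\sum y_nz^n$ be a divergent solution of any
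linear $q$-difference equation with analytic coefficients. Theorem~\ref{T:general} shows
that the remainders of its three multisums satisfy
$|R_N(z)|\le C\max_{0\le k<p}|y_{N+k}z^{N+k}|$ for large $N$, with $p$ bounded in terms of
the Newton polygon. It gives the leading behaviour of $R_N$ uniformly in $z$, and the best
constant when $p=1$.

\emph{(v) An application.} For ${}_2\phi_0(a,b;-;q,qz)$ with $q\le a<1$ and $0\le b<1$, the
error is at most $\sigma_e$ times the first neglected term, for all $N$ and all $z$ in
\eqref{sectors}.

We do not have closed forms for $\sigma_e(\phi)$ or $\sigma_*(\phi)$ when
$\phi>\frac12\pi$, and the constant $C$ in (iv) is not made explicit.

\subsection{Related work and organisation}
The closest results are \eqref{old} and the earlier bounds for ${}_2\phi_0$ in
\cite[\S7]{MOD1}; see also \cite{JOD}. In \cite{MOD1} it is asked whether there is a best
$q$-Borel--Laplace resummation. Result (iii) addresses this question with the error
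constant as the criterion.

The reduction to $q$-Euler series is well known \cite{Zhang,DVZ,RSZ}, and our version of it
uses the Wronskian argument of \cite[\S5]{MOD2}. Bounding a remainder by the supremum of a
terminant function is familiar for factorially divergent series; see Nemes \cite{Nemes}.
The number $\sqrt{\pi/2h}$ plays the part of Olver's $\chi(N)$ \cite{Olver}. Costin and
Kruskal \cite{CK} studied optimal uniform estimates for differential equations. The
multisums in (iv) follow Marotte and Zhang \cite{MZ} and Dreyfus \cite{Dreyfus}, and the
growth of the coefficients was studied in \cite{Bezivin,Ramis}. The remainder estimates in
\cite{Zhang,RSZ,Dreyfus} are of $q$-Gevrey form, with a factor $CA^N$ in which $C$ and $A$
are unspecified.

In \S\ref{S:Euler} we reduce \eqref{eq} to the $q$-Euler equation. Results (i)--(v) are
proved in \S\S\ref{S:bounds}--\ref{S:2phi0}, in that order. Appendix~\ref{A:theta} contains
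the theta function identities, and Appendix~\ref{A:lemmas} two estimates needed in
\S\ref{S:general}.

\section{The $q$-Laplace transforms and the $q$-Euler series}\label{S:Euler}

Both weights satisfy $\kappa_e(q^mt)=t^mq^{\binom m2}\kappa_e(t)$ for $m\in\mathbb Z$. For
$e=E,\theta,\lambda$, we therefore have the standard rules \cite[Table 1]{MOD2}
\begin{equation}\label{rules}
\Lap_e1=1,\qquad \Lap_e[B(qt)](z)=(\Lap_eB)(qz),\qquad
\Lap_e\big[q^{\binom m2}t^mB(q^mt)\big]=z^m\Lap_eB .
\end{equation}
Hence $v_e=\Lap_e[1/(1+qt)]$, like $\hat v$, solves the $q$-Euler equation
\begin{equation}\label{Euler}
v(z)+qz\,v(z/q)=1 .
\end{equation}
Since $s_{n+1}=-q^{1-n}s_n$, iteration shows that every solution of \eqref{Euler} satisfies
\begin{equation}\label{iterate}
v(z)=\sum_{n<N}s_nz^n+s_Nz^Nv(zq^{-N}).
\end{equation}

\begin{lemma}\label{L:split}
There are a constant $K$ and functions $u(z)=\sum d_nz^n$, with $d_0=1$, and
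$g(z)=\sum g_nz^n$, both analytic for $|z|<R/q^2$, such that
\begin{equation}\label{split}
\hat y=g+Ku\hat v,\qquad y_e=g+Kuv_e\quad(e=E,\theta,\lambda).
\end{equation}
Moreover, $g+Kuv$ solves \eqref{eq} whenever $v$ solves \eqref{Euler}.
\end{lemma}

\begin{proof}
Following \cite[\S4]{MOD2}, let $u$ be the power series with $d_0=1$ that solves
\begin{equation}\label{u}
u(zq^{-2})=a(z)u(z/q)+qzb(z)u(z).
\end{equation}
If $a_n,b_n$ are the Taylor coefficients of $a,b$, then \eqref{u} gives
$(1-q)|d_n|\le\sum_{k<n}(|a_{n-k}|+|b_{n-k-1}|)|d_k|$. Hence $u$ converges, and \eqref{u}
continues it to $|z|<R/q^2$.

By \eqref{eq} and \eqref{u}, the series $w(z)=\hat y(z)u(z/q)+qz\hat y(z/q)u(z)$ satisfies
$w(z/q)=b(z)w(z)$. So $w(z)=\prod_{j\ge1}b(q^jz)$ converges. For
$\hat f=\hat y/u=\sum f_nz^n$, it follows that
\[
\hat f(z)+qz\hat f(z/q)=\frac{w(z)}{u(z)u(z/q)}=\sum_{n=0}^\infty\omega_nz^n
\]
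converges. Comparing coefficients gives $f_n/s_n=\sum_{k\le n}\omega_k/s_k$. Put
$K=\sum_{k\ge0}\omega_k/s_k$. Then
\[
|f_n-Ks_n|\le\sum_{j\ge1}|\omega_{n+j}|\,|s_n/s_{n+j}|
\le\sum_{j\ge1}|\omega_{n+j}|q^{\frac12j(j-3)},
\]
which grows at most geometrically in $n$. Thus $g=u(\hat f-K\hat v)$ converges.

For any solution $v$ of \eqref{Euler}, formal or not, substitute $v(z)=1-qzv(z/q)$ and
$zv(zq^{-2})=1-v(z/q)$ in $\mathcal D(uv)$. By \eqref{u} the terms in $v(z/q)$ cancel, so
$\mathcal D(uv)=u(zq^{-2})-b(z)u(z)$. Taking $v=\hat v$, we find
$\mathcal Dg=-K\big(u(zq^{-2})-b(z)u(z)\big)$. This equation continues $g$ to $|z|<R/q^2$,
and it proves the last assertion.

Finally, the first identity in \eqref{split} gives
\[
B(t)=\sum_{m=0}^\infty q^{\binom m2}t^m\left(g_m+\frac{Kd_m}{1+q^{m+1}t}\right).
\]
The denominators are bounded away from zero for $t>0$ and for $t\in\lambda q^{\mathbb Z}$.
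For small $z$, with $z>0$ if $e=E,\theta$, the transform of the $m$th term with absolute
values inserted is therefore $\bigO\big((|g_m|+|d_m|)|z|^m\big)$. So we may transform term
by term, and \eqref{rules} gives $y_e=g+Kuv_e$.
\end{proof}

\section{Exact resummation and error-bounds}\label{S:bounds}

Let $v$ be any solution of \eqref{Euler} on the ray $\arg z=\phi$ for which
$\sigma=\sup|v|$ is finite. Let $R_N$ be the remainder of $y=g+Kuv$ after $N$ terms of
$\hat y$. By Theorem~\ref{T:const} below, this covers $v=v_e$, $\sigma=\sigma_e(\phi)$ and
$R_N=R_{N,e}$ on every ray in \eqref{sectors}.

\begin{theorem}\label{T:bound}
Let $D>q^2/R$, and let $M$ be such that $|g_n|+|Kd_n|\le MD^n$ for all $n$. For $N\ge0$,
$\arg z=\phi$ and $|z|<1/D$, we have
\begin{equation}\label{bound}
|R_N(z)|\le\sigma|z|^N\left(|Ks_N|\sum_{m=0}^{N-1}|d_m|q^{\frac12m(2N-m-3)}
+\frac{MD^N}{1-D|z|}\right).
\end{equation}
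If $K\ne0$ and $0<r<1/D$, then as $N\to\infty$ the right-hand side equals
$\sigma|c_Ns_Nz^N|(1+\bigO(q^N))$ for $|z|\le r$, and
\begin{equation}\label{sharp}
\sup_{|z|\le r,\ \arg z=\phi}\left|\frac{R_N(z)}{c_Ns_Nz^N}\right|
=\sigma\big(1+\bigO(q^N)\big).
\end{equation}
The $\bigO$-terms are uniform in $\phi$ and $v$.
\end{theorem}

By Cauchy's inequality, $M$ exists for every $D>q^2/R$. So for polynomial coefficients
there is no restriction on $|z|$. In contrast to \eqref{old}, the majorant constants have
disappeared from the dominant term.

\begin{proof}
By \eqref{Euler}, $v(z)\to1$ as $z\to0$, so $\sigma\ge1$. In the product $uv$, we apply
\eqref{iterate} with $N-m$ terms to $d_mz^mv(z)$ for each $m<N$. This gives the exact formula
\begin{equation}\label{exact}
R_N(z)=Kz^N\sum_{m=0}^{N-1}d_ms_{N-m}v(zq^{m-N})
+\sum_{n=N}^\infty\big(g_n+Kd_nv(z)\big)z^n .
\end{equation}
Since $|s_{N-m}/s_N|=q^{\frac12m(2N-m-3)}$, inequality \eqref{bound} follows.

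Let $K\neq0$. For $1\le m\le N$ we have $\frac12m(2N-m-3)\ge N-2+\frac12(m-1)(N-4)$, and
$d_m=\bigO(D^m)$. Hence
\[
\sum_{m=1}^N|d_m|q^{\frac12m(2N-m-3)}=\bigO(q^N).
\]
We use this in $c_Ns_N=g_N+K\sum_{m\le N}d_ms_{N-m}$ and in \eqref{exact}, and obtain
\[
c_N=K+\bigO(q^N),\qquad \frac{R_N(z)}{s_Nz^N}=Kv(zq^{-N})+\bigO(\sigma q^N).
\]
By \eqref{Euler}, $|v(w)|=|1-v(qw)|/(q^2|w|)\le\frac12\sigma$ for $|w|\ge4q^{-2}$. So the
supremum of $|v(zq^{-N})|$ over $|z|\le r$ equals $\sigma$ as soon as $rq^{-N}\ge4q^{-2}$.
The remaining assertions follow.
\end{proof}

\section{The best constants}\label{S:const}

The functions $\sigma_E$ and $\sigma_\theta$ are even, and $J$ is odd and increasing. From
$\sinh\phi t-\sinh(\phi-2\pi)t=2\sinh\pi t\cosh(\phi-\pi)t$, we obtain
\begin{equation}\label{Jrec}
J(\pi)=\sqrt{\frac\pi{2h}},\qquad
J(\phi)=J(\phi-2\pi)+\sqrt{\frac{2\pi}h}\,\ee^{(\phi-\pi)^2/2h}.
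\end{equation}
Iterating until the argument lies in $[-\pi,\pi]$, where $|J|\le J(\pi)$, shows that
\begin{equation}\label{Jasym}
J(\phi)\sim\sqrt{2\pi/h}\;\ee^{(\phi-\pi)^2/2h},
\end{equation}
both as $\phi\to\infty$ with $q$ fixed and as $q\to1$ with $\phi>\pi$ fixed. We write
$\Sigma(\psi)=\sup_{r>0}|1+r\ee^{\ii\psi}|^{-1}$. This equals $1$ for $|\psi|\le\frac12\pi$,
and $|\csc\psi|$ for $\frac12\pi<|\psi|<\pi$.

\begin{theorem}\label{T:const}
\textup{(a)} For $e=E,\theta$, and for $e=\lambda$ with $\lambda>0$, we have
$1\le\sigma_e(\phi)\le\Sigma(\phi)$ when $|\phi|<\pi$.

\textup{(b)} For all $\phi\ge0$,
\[
\sqrt{J(\phi)^2+\tfrac14}\le\sigma_E(\phi)\le J(\phi)+1 .
\]

\textup{(c)} For $0\le\phi<2\pi$ and $\omega=\min(\pi,2\pi-\phi)$,
\[
\sigma_\theta(\phi)\le1+\frac{J(\phi)}{1-\ee^{-2\pi\omega/h}},\qquad\text{and}\qquad
\sigma_\theta(\phi)=\frac{2\pi}{h(q;q)_\infty^3(2\pi-\phi)}+\bigO(1)
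\quad\text{as }\phi\to2\pi .
\]

\textup{(d)} For $\psi=\phi-\arg\lambda\in(-\pi,\pi)$,
\[
\sigma_\lambda(\phi)\le\frac{\theta_q(|\lambda|)}{|\theta_q(\lambda)|}\Sigma(\psi),
\qquad\text{and}\qquad
\sigma_\lambda(\phi)=\frac{\max_{m\in\mathbb Z}|\theta_q(\lambda q^m)|^{-1}}{\pi-|\psi|}
+\bigO(1)\quad\text{as }|\psi|\to\pi .
\]
\end{theorem}

The upper bounds in (a) for $|\phi|\le\frac12\pi$ and for $e=\lambda$ are in \cite{MOD2}.
Parts (c) and (d), with \eqref{sharp}, show that no bound by the first neglected term can
be uniform up to the edges of the sectors \eqref{sectors}.

\begin{proof}
Part (d), and with it the case $e=\lambda$ of (a), follows from \eqref{discrete} and
Lemma~\ref{L:poles}. The lower bound in (a) was noted in \S\ref{S:bounds}.

For $e=E,\theta$, the function $\rho_e(x)=\kappa_e(q^{1/2}\ee^x)$ is an even probability
density on $\mathbb R$, and $\rho_E$ is the Gaussian density of variance $h$. We put
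$F_e(\zeta)=v_e(q^{-3/2}\ee^\zeta)$, so that $\sigma_e(\phi)$ is the supremum of $|F_e|$ on
the line $\Im\zeta=\phi$. By \eqref{Laplace},
\begin{equation}\label{F}
F_e(\zeta)=\int_{-\infty}^\infty\frac{\rho_e(x)}{1+\ee^{\zeta+x}}\,\dd x,\qquad
|\Im\zeta|<\pi,
\end{equation}
which proves (a). We insert
$1/(1+\ee^\zeta)=\frac12-\int_0^\infty\frac{\sin\zeta t}{\sinh\pi t}\,\dd t$ and obtain
\begin{equation}\label{Fourier}
F_e(\zeta)=\frac12-\int_0^\infty\frac{\sin\zeta t}{\sinh\pi t}\,\chi_e(t)\,\dd t,\qquad
\chi_e(t)=\int_{-\infty}^\infty\rho_e(x)\ee^{\ii tx}\,\dd x .
\end{equation}
Here $\chi_E(t)=\ee^{-ht^2/2}$, and $\chi_\theta(t)=\bigO(\ee^{-\pi t})$ by
Lemma~\ref{L:chi}. So \eqref{Fourier} continues $F_E$ to $\mathbb C$, and $F_\theta$ to
$|\Im\zeta|<2\pi$. Subtracting two instances of \eqref{Fourier} and using Fourier
inversion, we find
\begin{equation}\label{connect}
F_e(\zeta)=F_e(\zeta-2\pi\ii)-2\pi\ii\,\rho_e(\zeta-\pi\ii),
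\end{equation}
for all $\zeta$ if $e=E$, and for $0<\Im\zeta<2\pi$ if $e=\theta$.

For real $x$ and $t,\phi\ge0$, we have
\[
|\sin((x+\ii\phi)t)-\sin xt|\le\int_0^\phi t\cosh(yt)\,\dd y=\sinh\phi t .
\]
Since $0<F_e(x)<1$, it follows from \eqref{Fourier} that
\begin{equation}\label{upper}
\sigma_e(\phi)\le1+\int_0^\infty\frac{\sinh\phi t}{\sinh\pi t}\,|\chi_e(t)|\,\dd t .
\end{equation}
Together with $F_E(\ii\phi)=\frac12-\ii J(\phi)$, this proves (b).

For (c), we first note that $\ee^{\omega t}\sinh\phi t/\sinh^2\pi t$ is non-increasing in
$t>0$. Indeed, its logarithmic derivative is $\omega+\phi\coth\phi t-2\pi\coth\pi t$. For
$\phi\le\pi$ we have $\phi\coth\phi t\le\pi\coth\pi t$. For $\phi\ge\pi$ we have
$\phi\coth\phi t-\phi\le\pi\coth\pi t-\pi$. In both cases the derivative is at most
$\pi-\pi\coth\pi t<0$.

By Lemma~\ref{L:chi}, $|\chi_\theta(t)\sinh\pi t|$ has period $2\pi/h$. So a shift of $t$ by
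$2\pi/h$ multiplies the integrand in \eqref{upper} by at most $\ee^{-2\pi\omega/h}$. The
same lemma shows that the integral over $[0,2\pi/h]$ is at most $J(\phi)$. Summing the
geometric series gives the inequality in (c).

Finally, for $\frac32\pi\le\phi<2\pi$, part (a) and \eqref{connect} show that
$\sigma_\theta(\phi)$ differs by at most $1$ from
$(2\pi/h)\sup_{r>0}|\theta_q(r\ee^{\ii(\phi-\pi)})|^{-1}$. We apply Lemma~\ref{L:poles} to
\eqref{parfrac}, whose largest coefficient has modulus $(q;q)_\infty^{-3}$.
\end{proof}

\section{The smallest possible error}\label{S:opt}

For $\phi>0$, let $\sigma_*(\phi)$ be the infimum of $\sup|v|$ over all solutions $v$ of
\eqref{Euler} that are analytic in the sector $|\arg z|<\phi$. By Montel's theorem, some
solution $v_*$ attains it. The functions $v_e$ (with $\lambda>0$) are real on the positive
axis and bounded on closed subsectors of \eqref{sectors}. By the Phragm\'en--Lindel\"of
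principle, their suprema on $|\arg z|\le\phi$ are $\sigma_e(\phi)$. Hence
$\sigma_*(\phi)\le\sigma_e(\phi)$.

\begin{theorem}\label{T:opt}
\textup{(a)} Let $K\ne0$ and $0<r<R/q^2$. For every function $y$ analytic in
$S=\{0<|z|<r,\ |\arg z|<\phi\}$,
\[
\limsup_{N\to\infty}\ \sup_{z\in S}
\left|\frac{y(z)-\sum_{n<N}c_ns_nz^n}{c_Ns_Nz^N}\right|\ge\sigma_*(\phi).
\]
Equality holds for the solution $y=g+Kuv_*$ of \eqref{eq}.

\textup{(b)} For fixed $\phi$, we have $\sigma_*(\phi)/\sigma_e(\phi)\to1$ as $q\to1$. This
holds for $e=E$, for $e=\theta$ if $\phi<2\pi$, and for $e=\lambda$ if $\phi<\pi$ and
$\lambda>0$.

\textup{(c)} For fixed $q$, as $\phi\to\infty$,
\[
\sigma_*(\phi)\sim q^{1/24}\sigma_E(\phi)\sim
q^{1/24}\sqrt{2\pi/h}\;\ee^{(\phi-\pi)^2/2h}.
\]
\end{theorem}

In (a), $y$ need not satisfy any equation. The proof of (c) uses an outer function as both
test function and extremal function, as is usual for dual extremal problems
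\cite[Ch.~IV]{Garnett}.

\begin{proof}
(a) The case of equality follows from \eqref{sharp}. For general $y$, suppose that the upper
limit $L$ is finite. Let $V_N(w)$ be the quotient inside the modulus, evaluated at
$z=q^Nw$. It is analytic for $|w|<rq^{-N}$, $|\arg w|<\phi$, and
\[
V_N(w)+\frac{c_{N+1}}{c_N}\,qw\,V_{N+1}(w/q)=1 .
\]
The averages $N^{-1}\sum_{n=N}^{2N-1}V_n$ are bounded by $L+o(1)$. So a subsequence converges
locally uniformly in the infinite sector to a function $v$ with $|v|\le L$. Since
$c_{N+1}/c_N\to1$, this $v$ solves \eqref{Euler}. Hence $L\ge\sigma_*(\phi)$.

\emph{A lower bound.} In the variable $\zeta=\ln(q^{3/2}z)$, equation \eqref{Euler} becomes
\begin{equation}\label{EulerF}
F(\zeta)+\ee^{\zeta+h/2}F(\zeta+h)=1 .
\end{equation}
The homogeneous equation is solved by $G(\zeta)=\exp(-(\zeta-\pi\ii)^2/2h)$, for which
$|G(x+\ii y)|=\ee^{((y-\pi)^2-x^2)/2h}$. For $\Im\zeta\le\phi$, define
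\[
\Omega(\zeta)=\exp\left(\frac h{2\pi^2}\sum_{n=1}^\infty\frac{(-1)^n}{n^2}
\ee^{-2\pi\ii n(\zeta-\ii\phi)/h}\right).
\]
This function has period $h$, is continuous, and is analytic for $\Im\zeta<\phi$. It
satisfies
\begin{equation}\label{Omega}
|\ln\Omega(\zeta)|\le\tfrac1{12}h\,\ee^{2\pi(\Im\zeta-\phi)/h}.
\end{equation}
The Fourier series of $x^2$ gives $\ln|\Omega(x+\ii\phi)|=x^2/2h-h/24$ for
$|x|\le\frac12h$. Consequently,
\begin{equation}\label{flat}
|(\Omega G)(x+\ii\phi)|\le q^{1/24}\ee^{(\phi-\pi)^2/2h}\quad(x\in\mathbb R),
\qquad\text{with equality for }|x|\le\tfrac12h .
\end{equation}

Let $F$ correspond to $v_*$, and put $H=F/(\Omega G)$. By \eqref{EulerF},
$H(\zeta)-H(\zeta+h)=1/(\Omega G)(\zeta)$. We integrate $H$ around the rectangle with
vertices $\pm\frac12h\pm\ii\phi'$ and let $\phi'\uparrow\phi$. The vertical sides combine,
up to a factor of modulus one, to
\[
I=\int_{-\phi}^\phi\frac{\exp\big(-(y-\pi+\frac12\ii h)^2/2h\big)}
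{\Omega(-\frac12h+\ii y)}\,\dd y .
\]
On the top side we use \eqref{flat}. On the bottom side, \eqref{Omega} gives
$|\Omega G|^{-1}\le\exp\big(\frac h{12}+\frac h8-\frac{(\phi+\pi)^2}{2h}\big)$. We obtain, for
all $q$ and $\phi$,
\begin{equation}\label{lower}
\sigma_*(\phi)\ge\frac{q^{1/24}\,\ee^{(\phi-\pi)^2/2h}}
{h\big(1+\ee^{h/6-2\pi\phi/h}\big)}\,|I| .
\end{equation}

(b) Let $\phi<\pi$. Then $|v_*|\le\Sigma(\phi)$ for all $q$. By \eqref{Euler}, every locally
uniform limit of $v_*$ as $q\to1$ equals $1/(1+z)$. Hence
$\liminf\sigma_*(\phi)\ge\Sigma(\phi)\ge\sigma_e(\phi)$.

Let $\phi\ge\pi$. By \eqref{Omega}, $\Omega\to1$ uniformly as $h\to0$. The substitution
$y=\pi+s\sqrt h$ and dominated convergence give $I\sim\sqrt{2\pi h}$ if $\phi>\pi$, and
$I\sim\frac12\sqrt{2\pi h}$ if $\phi=\pi$. By \eqref{Jrec} and \eqref{Jasym}, the right-hand
side of \eqref{lower} is then asymptotic to $J(\phi)$, which tends to infinity. On the
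other hand, Theorem~\ref{T:const} gives $\sigma_e(\phi)\le(1+o(1))J(\phi)$.

(c) Fix $q$ and let $\phi\to\infty$. By \eqref{Omega}, $1/\Omega\to1$ pointwise and
boundedly, so $I\to\sqrt{2\pi h}$. Thus \eqref{lower} and \eqref{Jasym} give
$\sigma_*(\phi)\ge(q^{1/24}+o(1))J(\phi)$. For the reverse inequality, put
\[
F(\zeta)=F_E(\zeta)+\Delta(\zeta)+\overline{\Delta(\bar\zeta)},\qquad
\Delta=-\ii\sqrt{2\pi/h}\,(\Omega-1)G .
\]
Since \eqref{EulerF} has real coefficients, $F$ solves it. Also, $F$ is bounded on
$|\Im\zeta|\le\phi$ and real on the real axis, so it suffices to estimate it for
$\zeta=x+\ii\phi$. By \eqref{connect},
\[
F(\zeta)=-\ii\sqrt{2\pi/h}\,(\Omega G)(\zeta)+F_E(\zeta-2\pi\ii)
+\overline{\Delta(x-\ii\phi)} .
\]
By \eqref{flat}, the first term has modulus at most $(q^{1/24}+o(1))J(\phi)$. For
$\phi\ge2\pi$, the second has modulus at most $1+J(\phi-2\pi)=o(J(\phi))$. By
\eqref{Omega}, the third is
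\[
\bigO\big(\ee^{-4\pi\phi/h+(\phi+\pi)^2/2h}\big)
=\bigO\big(\ee^{-2\pi\phi/h}\ee^{(\phi-\pi)^2/2h}\big)=o(J(\phi)).
\]
Since $\sigma_E(\phi)\sim J(\phi)$, the proof is complete.
\end{proof}

\section{General linear $q$-difference equations}\label{S:general}

\subsection{The Borel equations}
Let $\hat y=\sum y_nz^n$ be a divergent formal solution of
\begin{equation}\label{gen}
\sum_{j}a_j(z)y(zq^{-j})=f(z).
\end{equation}
The sum is finite, and $a_j=\sum_ma_{jm}z^m$ and $f=\sum_mf_mz^m$ are convergent, with the
$a_j$ not all zero. After division by a power of $z$, some $a_{j0}$ is non-zero. The function
\[
\nu(\beta)=\max\{jh-\beta m:\ a_{jm}\ne0\},\qquad\beta\ge0,
\]
is convex and piecewise linear. Let $\beta_1>\dots>\beta_\ell>0$ be its corners. The
rational numbers $h/\beta_i$ are the positive slopes of the Newton polygon. We put
$\beta_{\ell+1}=0$ and $\delta_i=\beta_i-\beta_{i+1}$. Comparison of coefficients shows that
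$\hat Y_i(t)=\sum y_n\ee^{-\beta_in^2/2}t^n$ solves
\begin{equation}\label{Ei}
\sum_{j,m}a_{jm}\ee^{-\beta_im^2/2}t^mY(t\ee^{jh-\beta_im})
=\sum_mf_m\ee^{-\beta_im^2/2}t^m .
\end{equation}
For $i=\ell+1$ this is \eqref{gen}. For $i\le\ell$ and $a_{jm}\neq0$, let
$\epsilon_{jm}=\nu(\beta_i)-jh+\beta_im\ge0$ and
$b_{jm}=a_{jm}\ee^{-\beta_im^2/2-\nu(\beta_i)m}$. Replacing $t$ by $t\ee^{-\nu(\beta_i)}$
turns \eqref{Ei} into
\begin{equation}\label{Pi}
P_i(t)Y(t)=\tilde f(t)-\sum_{\epsilon_{jm}>0}b_{jm}t^mY(t\ee^{-\epsilon_{jm}}),\qquad
P_i(t)=\sum_{\epsilon_{jm}=0}b_{jm}t^m .
\end{equation}
Here $\tilde f$ is the rescaled right-hand side of \eqref{Ei}, and $P_i$ is a non-zero
polynomial.

The series $\hat Y_1$ converges. Indeed, $\nu(\beta_1)=j_0h$, where $j_0$ is the largest $j$
with $a_{j0}\ne0$. Take the coefficient of $t^n$ in \eqref{Ei} and divide by $\ee^{nj_0h}$.
For the coefficients $\xi_n$ of $\hat Y_1$, this gives
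$|a_{j_00}+o(1)||\xi_n|\le C\sum_{m\ge1}A_0^m|\xi_{n-m}|+CA_0^n$ with constants $C,A_0$. So
the $\xi_n$ grow at most geometrically. As $\hat y$ diverges, it follows that $\ell\ge1$.

\subsection{The three multisums}
Fix a direction $d$ such that no $P_i$ vanishes on the ray $\arg t=d$. Choose $\eta>0$ with
$h,\beta_1,\dots,\beta_\ell\in\eta\mathbb Z$. Let $\rho_\delta$ be $\rho_E$ (if $e=E$) or
$\rho_\theta$ (if $e=\theta,\lambda$), with $h$ replaced by $\delta$. Let $\mathfrak m$ be
Lebesgue measure if $e=E,\theta$. If $e=\lambda$, take $\arg\lambda=d$ and let $\mathfrak m$
give mass $\eta$ to each point of $\ln|\lambda|+\eta\mathbb Z$. For positive
$\delta\in\eta\mathbb Z$, define
\[
(\Lap_\delta Y)(z)=\int_{\mathbb R}Y(\ee^{x+\ii d})\,
\rho_\delta(x+\ii d-\ln z)\,\dd\mathfrak m(x).
\]
Let $S$ be a sector $|\arg z-d|\le\phi_0$, where $\phi_0$ is arbitrary for $e=E$, and
$\phi_0<\pi$ otherwise. For $z\in S$, $m\in\mathbb Z$ and $c\in\eta\mathbb Z$, we have
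\begin{gather}
\Lap_\delta1=1,\qquad
\Lap_\delta[t^mY(t\ee^c)](z)=\ee^{\delta m^2/2}z^m(\Lap_\delta Y)(z\ee^{c+\delta m}),
\label{rules2}\\
|\rho_\delta(x+\ii d-\ln z)|\le C\ee^{-(x-\ln|z|)^2/2\delta}.\label{kernel}
\end{gather}
The first rule follows from \eqref{rules}; for $e=\lambda$, split the lattice into
$\delta/\eta$ classes. The second follows from
$\ee^x\rho_\delta(x)=\ee^{\delta/2}\rho_\delta(x-\delta)$. The same identity shows that
$\rho_\delta(x)\ee^{x^2/2\delta}$ is periodic, which gives \eqref{kernel}.

We start from $Y_1=\hat Y_1$ and put $Y_{i+1}=\Lap_{\delta_i}Y_i$. To justify this, suppose
that $Y_i$ is a bounded continuous solution of \eqref{Ei} on an initial segment of the ray.
By Lemma~\ref{L:growth}, it extends to the whole ray, with
\begin{equation}\label{growth}
|Y_i(t)|\le CW(\ln|t|),\qquad W(x)=\exp\left(\frac{x_+^2}{2\delta_i}+Ax_+\right).
\end{equation}
By \eqref{kernel}, the integral for $Y_{i+1}(z)$ converges absolutely, with a uniform bound,
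for $z\in S$ and $\ln|z|\le-\delta_i(A+1)$. Now apply $\Lap_{\delta_i}$ to \eqref{Ei}. With
absolute values inserted, the term $(j,m)$ contributes $\bigO(|a_{jm}||z|^m)$ for small $z$,
so termwise integration is allowed. By \eqref{rules2}, $Y_{i+1}$ solves \eqref{Ei} with
$i+1$ in place of $i$.

The \emph{multisum} $y=Y_{\ell+1}$ is therefore an analytic solution of \eqref{gen} for small
$z\in S$. For equation \eqref{eq}, we have $\ell=1$ and $\beta_1=h$. With $\eta=h$ we recover
the resummations $y_e$, after rescaling $t$ and $\lambda$ by $q^{1/2}$.

\subsection{The remainder}
Let $R_N(z)=y(z)-\sum_{n<N}y_nz^n$.

\begin{theorem}\label{T:general}
There are an index $s\le\ell$, distinct zeros $\tau_1,\dots,\tau_p$ of $P_s$ with a common
modulus $\varrho>0$, and $r>0$, such that for all large $N$,
\begin{equation}\label{first}
|R_N(z)|\le C\max_{0\le k<p}\big|y_{N+k}z^{N+k}\big|,\qquad z\in S,\quad|z|\le r,
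\end{equation}
with $C$ independent of $N$ and $z$. More precisely, put $\beta=\beta_s$,
$\mathcal M=\Lap_{\delta_\ell}\cdots\Lap_{\delta_s}$ and $V_j=\mathcal M[1/(1-t/\tau_j)]$.
There are non-zero constants $\gamma_j$ and an integer $\mu\ge0$ such that, with
$\Lambda_N=N^\mu\ee^{\beta N^2/2}$,
\begin{align}
y_N&=\Lambda_N\Big(\sum_{j=1}^p\gamma_j\tau_j^{-N}+\bigO(\varrho^{-N}/N)\Big),\label{late}\\
R_N(z)&=\Lambda_Nz^N\Big(\sum_{j=1}^p\gamma_j\tau_j^{-N}V_j(z\ee^{\beta N})
+\bigO(\varrho^{-N}/N)\Big),\label{rem}
\end{align}
uniformly for $z\in S$, $|z|\le r$. If $p=1$, then on each ray of $S$,
\begin{equation}\label{sharpgen}
\sup_{|z|\le r,\ \arg z=\phi}\left|\frac{R_N(z)}{y_Nz^N}\right|
=\sup_{\arg z=\phi}|V_1(z)|+\bigO(1/N).
\end{equation}
For $e=E$, the supremum on the right is $\sigma_E(\phi-\psi)$ with $h$ replaced by $\beta$,
where $\psi=\arg(-\tau_1)\in(d-\pi,d+\pi)$.
\end{theorem}

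Thus Theorem~\ref{T:const}(b) determines the best constant of the Gaussian multisum to
within $1$ whenever $p=1$, however many slopes there are. In general, fewer than $p$ terms
will not do in \eqref{first}: the formal solution of $y(z)+z^py(z/q)=1$ contains only powers
of $z^p$.

\begin{proof}
Suppose that $Y_i=\hat Y_i$ is entire. Then \eqref{growth} holds in the whole plane, by
Lemma~\ref{L:growth}. Cauchy's inequality on $\ln|t|=\delta_i(n-A)$ bounds its $n$th
coefficient by $C\ee^{-\delta_i(n-A)^2/2}$ for $n\ge A$. So $\hat Y_{i+1}$ converges, and
termwise integration gives $Y_{i+1}=\hat Y_{i+1}$. Since $\hat y$ diverges, there is a first
index $s\le\ell$ for which $Y_s=\hat Y_s$ has a finite radius of convergence $\varrho>0$.

Equation \eqref{Pi} continues $Y_s$ meromorphically to a larger disc, with poles only at
zeros of $P_s$. Let $Q$ be the sum of the principal parts on $|t|=\varrho$. Then $Q\neq0$,
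and $Q$ is bounded on the ray $\arg t=d$. The function $Y^*=Y_s-Q$ is analytic in a disc of
radius greater than $\varrho$.

Choose $\varrho<\varrho'<t_0$ with $t_0$ less than this radius. By Cauchy's inequality,
$Y^*$ satisfies the hypothesis of Lemma~\ref{L:transport} with $\alpha=0$. The transforms
map functions bounded on the ray to functions bounded on $S$. Hence
$Y_i-\Lap_{\delta_{i-1}}\cdots\Lap_{\delta_s}Q$ satisfies \eqref{growth} for
$s\le i\le\ell$, and we may apply Lemma~\ref{L:transport} for $i=s,\dots,\ell$ in turn. We
conclude that $Y^*$ contributes $\bigO(\varrho'^{-N}\ee^{\beta N^2/2})$ to both $y_N$ and
$z^{-N}R_N(z)$.

The $n$th Taylor coefficient of $Q$ is $\sum_j\pi_j(n)\tau_j^{-n}$, where the sum is over
the poles and the $\pi_j$ are non-zero polynomials. Let $\mu$ be the largest degree, attained
for $j=1,\dots,p$, with leading coefficients $\gamma_j$. This proves \eqref{late}. With
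$\nabla$ denoting the forward difference, the remainder of $Q$ after $N$ terms is
$t^NQ_N(t)$, where
\begin{align*}
Q_N(t)&=\sum_j\tau_j^{-N}\sum_{k=0}^\mu\frac{(\nabla^k\pi_j)(N)\,(t/\tau_j)^k}
{(1-t/\tau_j)^{k+1}}\\
&=N^\mu\Big(\sum_{j=1}^p\frac{\gamma_j\tau_j^{-N}}{1-t/\tau_j}
+\bigO(\varrho^{-N}/N)\Big),
\end{align*}
uniformly on the ray. By \eqref{rules2},
$\mathcal M[t^NQ_N](z)=\ee^{\beta N^2/2}z^N(\mathcal MQ_N)(z\ee^{\beta N})$. This proves
\eqref{rem}.

To deduce \eqref{first}, put $U=\Lambda_N\varrho^{-N}|z|^N$ and $w=|z|\ee^{\beta N}$, and let
$T$ be the maximum in \eqref{first}. The Vandermonde matrix $(\tau_j^{-k})$ is invertible, so
\eqref{late} gives
\[
\max_{0\le k<p}|y_{N+k}|\ee^{-\beta Nk}\ge c\Lambda_N\varrho^{-N}
\]
for large $N$, with $c>0$. Hence $T\ge c\min(1,w^{p-1})U$. Since the $V_j$ are bounded on
$S$, \eqref{rem} gives $|R_N|\le CU$ and $|R_{N+p}|\le Cw^pU$. For $w\ge1$, we use the first
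of these. For $w\le1$, we use the second, together with $|R_N|\le pT+|R_{N+p}|$.

Finally, let $p=1$. By \eqref{rules2}, $V_1(z)=1+\tau_1^{-1}\ee^{\beta/2}zV_1(z\ee^\beta)$.
So $V_1$ tends to $1$ at the origin and to $0$ at infinity. Its supremum on a ray is
therefore reached within $|z|\le r\ee^{\beta N}$ for large $N$, and \eqref{sharpgen} follows
from \eqref{late} and \eqref{rem}. For $e=E$, convolution of Gaussians gives
$\mathcal M=\Lap_\beta$ on bounded functions. By \eqref{F} with $h$ replaced by $\beta$, we
then have $V_1(z)=F_E(\ln(z/\varrho)-\ii\psi)$.
\end{proof}

\section{The basic hypergeometric series ${}_2\phi_0$}\label{S:2phi0}

For constants $a,b$, the series ${}_2\phi_0(a,b;-;q,qz)$ solves an equation of the form
\eqref{eq} and has $c_n=(a,b;q)_n/(q;q)_n$; see \cite[\S10]{MOD2}.

\begin{theorem}
Let $q\le a<1$ and $0\le b<1$. For $e=E,\theta,\lambda$, all $N\ge0$ and all $z$ in the sector
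\eqref{sectors},
\[
|R_{N,e}(z)|\le\sigma_e(\arg z)\,\big|c_Ns_Nz^N\big| .
\]
On no ray can $\sigma_e$ be replaced by a smaller constant independent of $N$.
\end{theorem}

\begin{proof}
Define $\gamma_m$ by
\[
\sum_{m=0}^\infty\gamma_mx^m=\frac{(a,b;q)_\infty}{(q;q)_\infty}\,
\frac{(qx;q)_\infty}{(ax;q)_\infty}\,\frac1{(bx;q)_\infty}.
\]
The radius of convergence exceeds $1$. By the $q$-binomial theorem \cite[\S1.3]{GR}, the
last two factors have coefficients $a^m(q/a;q)_m/(q;q)_m$ and $b^m/(q;q)_m$. So
$\gamma_m\ge0$. Taking $x=q^n$ gives $c_n=\sum\gamma_mq^{mn}$, and hence
$B(t)=\sum\gamma_m/(1+q^{m+1}t)$. By \eqref{rules}, $y_e(z)=\sum\gamma_mv_e(q^mz)$. Now
\eqref{iterate} gives
\[
R_{N,e}(z)=s_Nz^N\sum_{m=0}^\infty\gamma_mq^{mN}v_e(q^{m-N}z),
\]
from which the bound follows. The last assertion follows from \eqref{sharp}, since
$K=\gamma_0\neq0$.
\end{proof}

\appendix

\section{Theta function identities}\label{A:theta}

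We use the classical partial fraction expansion (see \cite[Lemma A.1]{MOD2})
\begin{equation}\label{parfrac}
\frac1{\theta_q(t)}=\frac1{(q;q)_\infty^3}\sum_{n\in\mathbb Z}
\frac{(-1)^nq^{\frac12n(n+1)}}{1+q^nt}.
\end{equation}
We also use Jacobi's imaginary transformation \cite[\S21.51]{WW}, in the product form
\begin{equation}\label{Jacobi}
\frac{q^{-s/2}\theta_q(-q^s)}{h(q;q)_\infty^3}
=\ee^{hs^2/2}\,\frac{\sin\pi s}\pi\prod_{n=1}^\infty
\frac{(1-\qh^{2n}\ee^{2\pi\ii s})(1-\qh^{2n}\ee^{-2\pi\ii s})}{(1-\qh^{2n})^2}.
\end{equation}

\begin{lemma}\label{L:chi}
The function $|\chi_\theta(t)\sinh\pi t|$ has period $2\pi/h$ on $\mathbb R$, and
$0\le\chi_\theta(t)\le\ee^{-ht^2/2}$ for $0\le t\le2\pi/h$.
\end{lemma}

\begin{proof}
For $0<\Re s<1$, we integrate \eqref{parfrac} against $t^{s-1}$ term by term. Using
$\theta_q(-q^{1-s})=\theta_q(-q^s)$, we obtain Ramanujan's integral
\[
\int_{-\infty}^\infty\rho_\theta(x)\ee^{sx}\,\dd x
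=\frac\pi{\sin\pi s}\,\frac{q^{-s/2}\theta_q(-q^s)}{h(q;q)_\infty^3}.
\]
Both sides are entire in $s$. Taking $s=\ii t$ gives the periodicity and, by \eqref{Jacobi},
\[
\chi_\theta(t)=\ee^{-ht^2/2}\prod_{n=1}^\infty
\frac{1-2\qh^{2n}\cosh2\pi t+\qh^{4n}}{(1-\qh^{2n})^2}.
\]
Each factor is at most $1$, and is non-negative when $\qh^2\ee^{2\pi t}\le1$.
\end{proof}

The next identity appears in the proof of \cite[Theorem 7.1]{MOD2}.

\begin{lemma}
With $p_m=1/\theta_q(\lambda q^m)=\lambda^mq^{\binom m2}/\theta_q(\lambda)$, we have
\begin{equation}\label{discrete}
v_\lambda(z)=\sum_{m\in\mathbb Z}\frac{p_m}{1+q^{2-m}z/\lambda},\qquad
\sum_{m\in\mathbb Z}|p_m|=\frac{\theta_q(|\lambda|)}{|\theta_q(\lambda)|}.
\end{equation}
\end{lemma}

\begin{proof}
The second formula is immediate. Since $\sum p_m=1$ and $p_{m+1}=\lambda q^mp_m$, the first
sum solves \eqref{Euler}. Its difference from $v_\lambda$, multiplied by
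$\theta_q(\lambda/z)$, is a function $\Phi$ analytic on $\mathbb C\setminus\{0\}$ with
$\Phi(z/q)=-\Phi(z)/(q\lambda)$. As $\lambda\notin-q^{\mathbb Z}$, all Laurent coefficients
of $\Phi$ vanish.
\end{proof}

\begin{lemma}\label{L:poles}
If $\sum_{m\in\mathbb Z}|p_m|<\infty$, then
\[
\sup_{r>0}\Big|\sum_{m\in\mathbb Z}\frac{p_m}{1+rq^{-m}\ee^{\ii\psi}}\Big|
=\frac{\max|p_m|}{\pi-|\psi|}+\bigO(1)\qquad\text{as }|\psi|\uparrow\pi .
\]
\end{lemma}

\begin{proof}
Exactly one $m$ has $rq^{-m}\in(q^{1/2},q^{-1/2}]$. All other denominators have modulus at
least $1-q^{1/2}$. The exceptional term has modulus at most $|p_m|\Sigma(\psi)$, and its
modulus is $|p_m|/(2\cos\frac12\psi)$ when $r=q^m$. Both $\Sigma(\psi)$ and
$1/(2\cos\frac12\psi)$ equal $(\pi-|\psi|)^{-1}+\bigO(1)$.
\end{proof}

\section{Lemmas}\label{A:lemmas}

We keep the notation of \S\ref{S:general}, fix $i\le\ell$, and write $\delta=\delta_i$.

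\begin{lemma}\label{L:growth}
A bounded continuous solution $Y$ of \eqref{Pi} on an initial segment of the ray $\arg t=d$
extends to the whole ray, and satisfies \eqref{growth} for some $A,C>0$. An entire solution
satisfies \eqref{growth} in the whole plane.
\end{lemma}

\begin{proof}
The positive $\epsilon_{jm}$ have a lower bound $\epsilon_0\in(0,1]$. So \eqref{Pi} extends
$Y$ in steps of $\epsilon_0$ in $x=\ln|t|$.

Let $m_i=\deg P_i$, and let $(j_i,m_i)$ be the corresponding pair. It attains the maximum
$\nu(\beta)$ for all $\beta\in[\beta_{i+1},\beta_i]$. Taking $\beta=\beta_{i+1}$ gives
$\epsilon_{jm}\ge\delta(m-m_i)$. For $x\ge1$, $\epsilon_{jm}>0$ and
$\xi=\min(\epsilon_{jm},x)\ge\epsilon_0$, we have
\begin{align*}
\ln\frac{\ee^{(m-m_i)x}W(x-\epsilon_{jm})}{W(x)}
&=\Big(m-m_i-\frac\xi\delta\Big)x+\frac{\xi^2}{2\delta}-A\xi\\
&\le(m-A)\xi-\frac{\xi^2}{2\delta}
\le\frac\delta2\Big(m-\frac A2\Big)_+^2-\frac{A\epsilon_0}2 .
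\end{align*}
For the first inequality, either $\xi=x$, or the bracket is non-positive and $x\ge\xi$. The
case $\xi=x$ also covers the terms of $\tilde f$.

The $b_{jm}$ and the coefficients of $\tilde f$ are $\bigO(A_0^m\ee^{-\beta_im^2/2})$ for some
$A_0$, and $\delta\le\beta_i$. The sum
$\sum_mA_0^m\exp\big(\frac12\beta_i[(m-\frac12A)_+^2-m^2]\big)$ is finite for large $A$ and
decreases with $A$. Suppose that $|Y|\le CW$ for $\ln|t|\le x-\epsilon_0$, with $C\ge1$. Then
at $\ln|t|=x$ the right-hand side of \eqref{Pi} is at most
\[
C_1\ee^{-A\epsilon_0/2}\,C\ee^{m_ix}W(x),
\]
where $C_1$ is independent of $C$, $x$ and large $A$.

There are $c>0$ and $x_1\ge1$ such that $|P_i(t)|\ge c\,\ee^{m_ix}$ for $x\ge x_1$. Choose
$A$ with $C_1\ee^{-A\epsilon_0/2}\le c$, and then $C$ such that the bound holds for
$x\le x_1$. Induction completes the proof. For an entire solution, the argument is uniform
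in $\arg t$.
\end{proof}

The next lemma is a version of the remainder estimate for $q$-Laplace transforms in
\cite[\S1.1]{Dreyfus}, for all three kernels and with no loss in $\varrho'$.

\begin{lemma}\label{L:transport}
Let $\alpha\ge0$ and $\varrho',t_0>0$, with $\alpha>0$ or $t_0>\varrho'$. Suppose that $Y$
satisfies \eqref{growth} on the ray $\arg t=d$, and that on this ray
\begin{equation}\label{type}
\Big|Y(t)-\sum_{n<N}\xi_nt^n\Big|\le C\varrho'^{-N}\ee^{\alpha N^2/2}|t|^N,\qquad
|t|\le t_0,\quad N\ge0 .
\end{equation}
Then $\Lap_\delta Y$ satisfies \eqref{type} for small $z\in S$, with
$\xi_n\ee^{\delta n^2/2}$ in place of $\xi_n$, with $\alpha+\delta$ in place of $\alpha$, and
with the same $\varrho'$.
\end{lemma}

\begin{proof}
Constants below do not depend on $N$. Put $L_N=\varrho'^{-N}\ee^{\alpha N^2/2}$. Letting
$t\to0$ in \eqref{type} gives $|\xi_n|\le CL_n$. By hypothesis, the series
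$\sum_k(\varrho'/t_0)^k\ee^{-\alpha k^2/2}$ converges. Hence $t_0^{-N}\le CL_N$. Since
$N^2-n^2\ge(N-n)^2$, we also have $\sum_{n<N}|\xi_nt^n|\le CL_N|t|^N$ for $|t|\ge t_0$.

On the whole ray, the left-hand side of \eqref{type} is therefore at most $CL_N|t|^N$, plus
$CW(\ln|t|)$ when $|t|\ge t_0$. We apply $\Lap_\delta$ and use \eqref{rules2} and
\eqref{kernel}. The first part contributes at most $CL_N\ee^{\delta N^2/2}|z|^N$. With
$x_0=\ln t_0$ and $\xi=\ln|z|\le-\delta(A+1)$, the second part contributes at most
\[
C\ee^{-\xi^2/2\delta}\int_{x\ge x_0}\ee^{(A+\xi/\delta)x}\,\dd\mathfrak m(x)
\le C\ee^{-(\xi-x_0)^2/2\delta}\le C\ee^{\delta N^2/2}(|z|/t_0)^N .
\]
This is again at most $CL_N\ee^{\delta N^2/2}|z|^N$.
\end{proof}

\end{document}
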